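\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hypertexnames=false]{hyperref}

\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{df}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\ho}[1]{\overline{\left|#1\right|}}

\begin{document}

\title{Small real cyclotomic integers and the prime 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Calegari, Morrison and Snyder showed that exactly five numbers between $2$
and $76/33$ occur as the house of a real cyclotomic integer, and thereby
determined the small dimensions of objects in fusion categories. We give a
short proof which can be checked by hand. It uses only Kronecker's theorem
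and two congruences modulo $2$. The same congruences give a short proof of
their theorem on Perron--Frobenius eigenvalues of graphs with a long tail.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Etingof--Nikshych--Ostrik \cite[Corollary 8.53]{ENO}, the
Frobenius--Perron dimension $\FP(X)$ of an object of a complex fusion
category is a cyclotomic integer. Calegari, Morrison and Snyder found that
this fact alone determines the first few dimensions larger than $2$.

\begin{theorem}[{\cite[Theorem 1.0.1]{CMS}}] \label{theorem:fusion}
The only possible values of $\FP(X)$ in the interval $(2,76/33]$ are
\begin{equation} \label{eq:list}
\frac{\sqrt3+\sqrt7}{2},\qquad \sqrt5,\qquad 1+2\cos(2\pi/7),\qquad
\frac{1+\sqrt5}{\sqrt2},\qquad \frac{1+\sqrt{13}}{2}.
\end{equation}
\end{theorem}

Write $\ho{\beta}$ for the \emph{house} of an algebraic integer $\beta$,
the greatest modulus of any of its conjugates. A Frobenius--Perron dimension
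equals its own house, so Theorem~\ref{theorem:fusion} is a consequence of
the main theorem of \cite{CMS}, which is the following.

\begin{theorem}[{\cite[Theorem 1.0.5]{CMS}}] \label{theorem:main}
Let $\beta$ be a real cyclotomic integer with $\ho{\beta}\le 76/33$. Then
$\ho{\beta}$ equals $2\cos(\pi/m)$ for an integer $m\ge2$, or $2$, or one of
the five numbers \eqref{eq:list}.
\end{theorem}

Our purpose is to give a simpler proof of Theorem~\ref{theorem:main}. The
method also proves the other arithmetic theorem announced in \cite{CMS},
which is used there to exclude families of principal graphs of subfactors.

\begin{theorem}[{\cite[Theorem 1.0.6]{CMS}}] \label{theorem:graphs}
Let $\Gamma$ be a finite connected graph without loops. Let $\Gamma_n$ be
the graph with $n$ vertices formed by attaching a path to a fixed vertex of
$\Gamma$, and let $\lambda_n$ be its largest eigenvalue. Once $n$ exceeds an
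effectively computable bound, one of the following holds:
\begin{enumerate}
\item $\Gamma_n$ is $A_n$ or $D_n$, and each of its eigenvalues is the sum
of a root of unity and its inverse.
\item $\lambda_n>2$, and $\Q(\lambda_n^2)$ is not an abelian extension of
$\Q$.
\end{enumerate}
\end{theorem}

The original proof of Theorem~\ref{theorem:main} \cite[\S\S4--8]{CMS}
follows Cassels \cite{Cassels}. It classifies the real sums of at most five
roots of unity, bounds the normalized trace of $\beta^2$, reduces prime by
prime to $\Q(\zeta_{420})$, and ends with a series of machine enumerations.
The related classifications of Robinson--Wurtz \cite{RW}, Calegari--Guo
\cite{CG} and Bajpai et al.\ \cite{BDKLLLM} also combine Cassels' method with
computation. Bajpai, Das, Kedlaya and Mello \cite{BDKM} have recently
described the shape of the classification for an arbitrary bound on the
house, without computing the lists. We know of no proof of the whole of
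Theorem~\ref{theorem:main} in the literature besides the original one.

Our argument never expands $\beta$ as a short sum of roots of unity, and it
ignores the odd primes in the conductor. Suppose that the conductor is odd,
let $\sigma$ be the Frobenius automorphism at $2$, and put $x=\beta^2$. Then
\[
a=\frac{\sigma x+4x-x^2}{4}\qquad\text{and}\qquad b=\frac{\sigma a+a^2}{2}
\]
are algebraic integers. The conjugates of $x$ lie in an interval of length
about $5.3$, those of $a$ in one of length about $4.06$, and those of $b$ in
one of length less than $3.6$. Kronecker's theorem then leaves only a few
values for $b$, from which we recover $a$ and then $x$. A similar congruence
deals with even conductor.

Both congruences, and the plan of choosing between them according to whether
a fixed prime ramifies, are taken from Amoroso and Dvornicich \cite{AD}, who
used them to bound heights in abelian fields from below. The Frobenius
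congruence had earlier been applied to heights by Dobrowolski \cite{Dob}.
What we add is that two successive applications, each paired with a sharp
estimate at the real places, yield an exact classification.

\subsection{Detailed summary}
The tools are collected in \S\ref{section:prelim}. For odd $N$, we treat
$\beta\in\Z[\zeta_N]$ in \S\ref{section:odd} and $\beta\in i\Z[\zeta_N]$ in
\S\ref{section:imaginary}. These two sections account for four of the
numbers \eqref{eq:list}. The fifth appears in \S\ref{section:final}, which
completes the proof of Theorem~\ref{theorem:main}. We prove
Theorem~\ref{theorem:graphs} in \S\ref{section:graphs}, which can be read
directly after \S\ref{section:prelim}.

\section{Definitions and preliminaries} \label{section:prelim}
\setcounter{theorem}{0}

Put $\zeta_N=e^{2\pi i/N}$. The ring of integers of $\Q(\zeta_N)$ is
$\Z[\zeta_N]$, and all congruences are taken in this ring. Since the Galois
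group is abelian, a real element of $\Q(\zeta_N)$ is totally real.

\begin{df}
Let $L=5.304$, so that $(76/33)^2<L$. A real cyclotomic integer $\beta$ is
\emph{small} if $\ho{\beta}^{\,2}\le L$.
\end{df}

If $\beta$ is small, then $x=\beta^2$ and all of its conjugates satisfy
\begin{equation} \label{eq:box}
0\le x\le L,\qquad (x-2)^2<10.92.
\end{equation}
We use these bounds constantly, together with the fact that $(x-2)^2>4$
forces $x>4$.

Let $\phi=2\cos(\pi/5)$ and $\psi=2\cos(\pi/7)$. Their conjugates are,
respectively,
\begin{equation} \label{eq:cycles}
(1.618\ldots,\ -0.618\ldots)\quad\text{and}\quad
(1.801\ldots,\ -1.246\ldots,\ 0.445\ldots).
\end{equation}

\begin{lemma}[Kronecker] \label{lemma:kronecker}
Let $\gamma$ be a totally real algebraic integer.
\begin{enumerate}
\item If $\ho{\gamma}<2$, then $\ho{\gamma}=2\cos(\pi/m)$ for an integer
$m\ge2$. In particular, $\gamma=0$ if $\ho{\gamma}<1$, and
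$\gamma\in\{0,\pm1\}$ if $\ho{\gamma}<\sqrt2$.
\item If all conjugates of $\gamma$ lie in $[-1.7,\,1.87]$, then
$\gamma\in\{0,\pm1\}$, or $\gamma$ is conjugate to $\sqrt2$, $\phi$, $-\phi$
or $\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\gamma=\xi+\xi^{-1}$. If $\ho{\gamma}\le2$, then $\xi$ is an
algebraic integer whose conjugates all have modulus $1$, so it is a root of
unity \cite{Kronecker}, say of order $n$. If $\ho{\gamma}<2$, then $n\ge3$,
and (1) holds with $m=n$ for odd $n$ and $m=n/2$ for even $n$.

In (2) we have $m\le8$, because $2\cos(\pi/9)>1.87$, and $\gamma$ is
conjugate to one of $\pm2\cos(\pi/m)$. The numbers $\pm\sqrt3$, $-\psi$ and
$\pm2\cos(\pi/8)$ each have a conjugate below $-1.7$. The remaining ones are
those listed.
\end{proof}

\begin{lemma}[cf.\ \cite{AD}] \label{lemma:cong}
Let $\gamma\in\Z[\zeta_N]$.
\begin{enumerate}
\item If $N$ is odd, the automorphism $\sigma\colon\zeta_N\mapsto\zeta_N^2$
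satisfies
\[
\sigma\gamma\equiv\gamma^2 \pmod 2,\qquad
\sigma(\gamma^2)\equiv\gamma^4 \pmod 4.
\]
\item If $4\mid N$, the automorphism
$\tau_N\colon\zeta_N\mapsto\zeta_N^{1+N/2}=-\zeta_N$, whose fixed field is
$\Q(\zeta_{N/2})$, satisfies
\[
\tau_N\gamma\equiv\gamma \pmod 2,\qquad
\tau_N(\gamma^2)\equiv\gamma^2 \pmod 4.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The two sides of each congruence modulo $2$ define ring homomorphisms
$\Z[\zeta_N]\to\Z[\zeta_N]/(2)$ which agree on $\zeta_N$. Squaring gives the
congruences modulo $4$.
\end{proof}

When $N$ is odd we write $\gamma_j=\sigma^j\gamma$, so that
$\gamma_0=\gamma$. In this case $\sqrt2\notin\Q(\zeta_N)$, as $2$ is
unramified. We are also free to replace $N$ by $35N$, and then $\sigma$
permutes each list in \eqref{eq:cycles} cyclically, in the order shown.

\begin{remark} \label{remark:conj}
Each auxiliary number below is a rational polynomial in the images of
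$x=\beta^2$ under certain fixed automorphisms. The Galois group is abelian,
so replacing $\beta$ by a conjugate $g\beta$, which is again small, applies
$g$ to all of these numbers at once. Thus an inequality deduced from
\eqref{eq:box} and from algebraic identities holds for all conjugates, and
in particular with all indices shifted. We may also move any one auxiliary
number $a$ to a conjugate of our choice.

Suppose that we have done so, and that $a_0,\dots,a_{r-1}$ are all the
conjugates of $a$. Then every automorphism has the form $\sigma^jg$ with
$0\le j<r$ and $ga=a$. Hence, if bounds on $\gamma_0,\dots,\gamma_{r-1}$ are
deduced from \eqref{eq:box} and the value of $a$, then \emph{every}
conjugate of $\gamma$ obeys one of these bounds.
\end{remark}

\section{The case when the conductor is odd} \label{section:odd}
\setcounter{theorem}{0}

This section is devoted to the following statement.

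\begin{proposition} \label{prop:odd}
Let $N$ be odd, let $\beta\in\Z[\zeta_N]$ be small, and put $x=\beta^2$.
Then one of the following holds:
\begin{enumerate}
\item $\ho{\beta}\le2$, and either $x=0$ or $x_1=(x-2)^2$.
\item $\ho{\beta}$ is $\sqrt5$, $1+2\cos(2\pi/7)$ or $(1+\sqrt{13})/2$.
\end{enumerate}
\end{proposition}

\subsection{Estimates}
By Lemma~\ref{lemma:cong}(1), the real numbers $a=(x_1+4x-x^2)/4$ and
$b=(a_1+a^2)/2$ lie in $\Z[\zeta_N]$. Their definitions give the recurrences
\begin{align}
x_{j+1}&=(x_j-2)^2+4(a_j-1), \label{eq:x}\\
a_{j+1}&=2b_j-a_j^2. \label{eq:a}
\end{align}

\begin{lemma} \label{lemma:est}
The following hold, and remain true after conjugation.
\begin{enumerate}
\item $-1.73<a\le1+x_1/4\le2.326$. In particular, $a^2<3$ if $a<1$.
\item If $a\le-1$, then $x>4$ and $4a_1\ge x_2\ge0$.
\item $-0.87<b<2.7$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is immediate from \eqref{eq:box} and \eqref{eq:x}.

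If $a\le-1$, then \eqref{eq:x} gives $(x-2)^2\ge x_1+8$, so $x>4$ and
$x_1<3$. Hence $(x_1-2)^2\le4$, and \eqref{eq:x} gives $x_2\le4a_1$. This
proves (2).

For (3), note first that $2b\ge a_1>-1.73$. If $a<0$, then $2b<3+2.326$ by
(1). If $a\ge0$, then
\[
2b\le\Bigl(1+\frac{x_1}{4}\Bigr)^2+\frac{x_2+4x_1-x_1^2}{4}
=4+\frac{x_2}{4}-\frac{3}{16}(x_1-4)^2\le5.326. \qedhere
\]
\end{proof}

Lemma~\ref{lemma:kronecker}(2) therefore applies to $1-b$. Either
$b\in\{0,1,2\}$, or $1-b$ is conjugate to $-\phi$, $\phi$ or $\psi$.

\subsection{The case when $b$ is irrational}
Take $b_0$ to be the least conjugate of $b$. In all three cases
$a_1\le2b_0<1$, so $a_1^2<3$ and $a_2>2b_1-3$. We use \eqref{eq:a} to find a
conjugate of $a$ below $-2$, contradicting Lemma~\ref{lemma:est}(1).
\begin{enumerate}
\item Suppose that $2b_0=2b_2=3-\sqrt5$ and $2b_1=3+\sqrt5$. Then
$a_2>\sqrt5$, so $a_3<-2$.
\item Suppose that $2b_0=2b_2=1-\sqrt5$. Then $a_1<-1$ and $a_3<-1$.
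Applying Lemma~\ref{lemma:est}(2) to each of them gives $4a_2\ge x_3>4$.
Hence $a_3=1-\sqrt5-a_2^2<-2$.
\item Suppose that $2b_0=2b_3=-1.603\ldots$, $2b_1=4.493\ldots$ and
$2b_2=1.109\ldots$. Then $a_2>1.49$, so $a_3<-1.1$, so $a_4<-2$.
\end{enumerate}

\subsection{The case when $b=0$}
Here $a_1=-a^2$, so no conjugate of $a$ is positive. By
Lemma~\ref{lemma:est}(2), none is $\le-1$. Thus $a=0$ and $x_1=x(x-4)$. If
$x\ne0$, then all conjugates of $x$ are positive, and this equation shows
that they all exceed $4$. Then $\ho{x-5}<1$, so $x=5$.

\subsection{The case when $b=1$}
Here $a_1=2-a^2$. By Lemma~\ref{lemma:est}(2), every conjugate of $a$ is at
least $-\sqrt2$. Hence also $a^2=2-a_1\le2+\sqrt2<1.87^2$. The numbers $0$
and $-1$ do not satisfy $a_1=2-a^2$, and $-\phi<-\sqrt2$. So
Lemma~\ref{lemma:kronecker}(2) leaves three possibilities.

\subsubsection*{The subcase $a=1$}
Then $x_1=(x-2)^2$. If the largest conjugate of $x$ exceeded $4$, its image
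under $\sigma$ would be larger still. So $\ho{\beta}\le2$.

\subsubsection*{The subcase where $a$ is conjugate to $\phi$}
Take $a_0=a_2=1-\phi$ and $a_1=\phi$. Then \eqref{eq:x} reads
\[
x_1=(x_0-2)^2-6.472\ldots,\qquad x_2=(x_1-2)^2+2.472\ldots.
\]
The first equation gives $4.54<x_0\le L$, and the same holds for $x_2$. The
second then gives $1.43<|x_1-2|<1.69$. Consequently the integer
$\gamma=(1-a)(x-4)$ satisfies
\begin{align*}
\gamma_0&=\phi\,(x_0-4)\in(0.8,\,2.2),\\
\gamma_1&=(\phi-1)(4-x_1)\in(0.1,\,0.4)\cup(2.1,\,2.3).
\end{align*}
By Remark~\ref{remark:conj}, $\ho{\gamma-1}<\sqrt2$, so $\gamma\in\Z$. This
contradicts the bounds on $\gamma_1$.

\subsubsection*{The subcase where $a$ is conjugate to $\psi$}
Take $a_0=a_3=-2\cos(2\pi/7)$. Then \eqref{eq:x} reads
\begin{align*}
x_1&=(x_0-2)^2-8.987\ldots,\\
x_2&=(x_1-2)^2-2.219\ldots,\\
x_3&=(x_2-2)^2+3.207\ldots.
\end{align*}
The first equation gives $x_0>4.9$ and $x_1<2$, and likewise $x_3>4.9$. The
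second now gives $x_1<1$ and $x_2<2$, and the third gives $x_2<1$. For
$j=0,1,2$, the numbers $(1-a_j)^2$ are $5.048\ldots$, $0.307\ldots$ and
$0.643\ldots$, so $|x_j-(1-a_j)^2|<1$. By Remark~\ref{remark:conj}, the
integer $x-(1-a)^2$ has house less than $1$, and so it vanishes. Thus
$\ho{\beta}=\ho{1-a}=1+2\cos(2\pi/7)$.

\subsection{The case when $b=2$}
Here $a_1=4-a^2$. Since $\ho{a}\le2.326$, this equation shows that every
conjugate of $a$ satisfies
\[
|a|>1.29\qquad\text{and}\qquad a>-1.42.
\]
If all conjugates were positive, we would have $\ho{a-2}<1$ and $a=2$, which
does not satisfy the equation. So take $a_0<0$. Whenever $a_j<0$, we get
$a_{j+1}>1.98$, then $a_{j+2}<0.08$, and therefore $a_{j+2}<0$. The signs of
the $a_j$ thus alternate, and so
\[
|a_{j+3}-a_{j+1}|=|a_{j+2}+a_j|\,|a_{j+2}-a_j|\ge2\,|a_{j+2}-a_j|
\qquad(j\ge0).
\]
The sequence is bounded, so $a_2=a_0$. Now $a_1-a_0=a_1-a_2=a_1^2-a_0^2$,
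whence $a_0+a_1=1$ and $a^2-a-3=0$. That is, $a_0=(1-\sqrt{13})/2$ and
$a_1=(1+\sqrt{13})/2$, and \eqref{eq:x} reads
\[
x_1=(x_0-2)^2-9.211\ldots,\qquad x_2=(x_1-2)^2+5.211\ldots.
\]
Hence $x_0>5$ and $|x_1-2|<0.4$. Since $(1-a_0)^2=5.302\ldots$ and
$(1-a_1)^2=1.697\ldots$, the integer $x-(1-a)^2$ again has house less than
$1$. Thus $\ho{\beta}=\ho{1-a}=(1+\sqrt{13})/2$, and
Proposition~\ref{prop:odd} is proved. \qed

\section{The case when \texorpdfstring{$i\beta$}{i beta} has odd conductor}
\label{section:imaginary}
\setcounter{theorem}{0}

\begin{proposition} \label{prop:imaginary}
Let $N$ be odd, and let $\beta\in i\Z[\zeta_N]$ be small. Then
$\ho{\beta}\le2$ or $\ho{\beta}=(\sqrt3+\sqrt7)/2$.
\end{proposition}

Put $x=\beta^2$. This time $-x$ is a square in $\Z[\zeta_N]$, so
Lemma~\ref{lemma:cong}(1) gives $x_1\equiv-x^2\pmod4$. There is therefore a
real $s\in\Z[\zeta_N]$ such that
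\begin{equation} \label{eq:s}
x_{j+1}=4(s_j+2)-(x_j-2)^2.
\end{equation}
By \eqref{eq:box}, the conjugates of $s$ lie in $[-2,\,2.056]$. So $s$ is
itself small, with $\ho{s}<\sqrt5$. Proposition~\ref{prop:odd}, applied to
$s$, shows that $\ho{s}\le2$, and that $s=0$ or $s_1=\pm(s^2-2)$.

\subsection{The case when $s$ is irrational}
Let $h=\ho{s}$. By Lemma~\ref{lemma:kronecker}(1), either $h=\phi$ or
$\sqrt3\le h<2$. For a conjugate with $|s_1|=h$ we have $s^2-2=-h$, because
$s^2-2\le h^2-2<h$. So $-h$ is a conjugate of $s$ if $s_1=s^2-2$, and $h$ is
a conjugate of $s$ if $s_1=2-s^2$. Each possibility contradicts
\eqref{eq:box}.
\begin{enumerate}
\item Suppose that $s_1=s^2-2$, and take $s_0=-h$. By \eqref{eq:s},
$x_1\le4(2-h)<2$, and so $x_2\ge4h^2-4>L$.
\item Suppose that $s_1=2-s^2$, and take $s_0=h$. By \eqref{eq:s},
$x_1-2>4h-4.92>0$, and so
\[
x_2<16-4h^2-(4h-4.92)^2.
\]
If $h\ge\sqrt3$, this gives $x_2<0$. If $h=\phi$, it gives $x_2<4$. But then
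$s_2=\phi$, and $x_3\ge4(\phi+2)-4>L$.
\end{enumerate}

\subsection{The case when $s$ is a nonzero rational integer}
If $s\le-1$, then \eqref{eq:s} shows that every conjugate of $x$ is at most
$4$, so $\ho{\beta}\le2$. If $s\ge1$, then $(x-2)^2\ge12-L>4$, so every
conjugate of $x$ exceeds $4$. Then $\ho{x-5}<1$, so $x=5$ and $s=3/2$, which
is absurd.

\subsection{The case when $s=0$}
Here $x_1=8-(x-2)^2$. From $x_1\ge0$ we get $x<4.83$. This holds for $x_1$
as well, so $(x-2)^2>3.17$, and hence $x<0.22$ or $x>3.78$. This in turn
holds for $x_1$, so $(x-2)^2>7.78$ or $(x-2)^2<4.22$. Thus every conjugate
of $x$ lies in
\[
[0,\,0.22)\ \cup\ (3.78,\,4.06)\ \cup\ (4.78,\,4.83).
\]
The polynomial $P(z)=z(z-4)^2(z^2-5z+1)$ satisfies $|P|<1$ on this set.
Indeed, on the first interval $|z^2-5z+1|\le1-4z$ and $z(1-4z)\le1/16$,
while $(z-4)^2<16$ unless $z=0$. On the second, $|P|<4.06\cdot0.05\cdot4<1$.
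On the third, $|P|<4.83\cdot0.7\cdot0.2<1$.

Hence $P(x)=0$, and $x$ is $0$, $4$ or $(5\pm\sqrt{21})/2$. Since
$(5+\sqrt{21})/2$ is the square of $(\sqrt3+\sqrt7)/2$,
Proposition~\ref{prop:imaginary} is proved. \qed

\section{Final reductions} \label{section:final}
\setcounter{theorem}{0}

We now prove Theorem~\ref{theorem:main}. By Lemma~\ref{lemma:kronecker}(1),
it is enough to consider a small $\beta$ with $\ho{\beta}>2$. Put
$x=\beta^2$, and let $N$ be least such that $\beta\in\Q(\zeta_N)$. If $N$ is
odd, Proposition~\ref{prop:odd} applies. Otherwise $4\mid N$.

By Lemma~\ref{lemma:cong}(2), $(x-\tau_Nx)/4$ is an algebraic integer. Its
house is at most $L/4<\sqrt2$, so it is rational. Its trace is zero, so it
vanishes. Thus $\tau_N\beta=\pm\beta$, and the minimality of $N$ forces
\[
\tau_N\beta=-\beta.
\]

\subsection{The case when $4$ exactly divides $N$}
Here $\tau_N(i)=-i$, so $i\beta$ is fixed by $\tau_N$. It therefore lies in
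$\Z[\zeta_{N/2}]=\Z[\zeta_{N/4}]$, and Proposition~\ref{prop:imaginary}
applies.

\subsection{The case when $8$ divides $N$}
The integer $\alpha=\beta/\zeta_N$ is fixed by $\tau_N$, so
$\alpha\in\Z[\zeta_{N/2}]$ and $x=\zeta_{N/2}\,\alpha^2$. Put
$x'=\tau_{N/2}\,x$. By Lemma~\ref{lemma:cong}(2),
\[
x'=-\zeta_{N/2}\,\tau_{N/2}(\alpha^2)\equiv-x\pmod4.
\]
So $c=(x+x')/4$ is an algebraic integer, and its conjugates lie in
$(0,\,2.652]$. Applying Lemma~\ref{lemma:kronecker}(2) to $c-1$, we find that
$2c$ is $2$, $4$ or $3\pm\sqrt5$. The integer $y=x-2c=(x-x')/2$ has trace
zero. Since $2c\pm y$ are conjugates of $x$, the inequality
\[
|y|\le\min(2c,\ L-2c)
\]
holds in every embedding.
\begin{enumerate}
\item If $2c=2$, then $\ho{x}\le4$, contrary to our assumption.
\item If $2c=4$, then $\ho{y}<\sqrt2$. So $y$ is rational, hence zero, and
$x=4$. This is again contrary to our assumption.
\item If $2c=3\pm\sqrt5$, then $\ho{y}<1$, because $3-\sqrt5$ and
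$L-(3+\sqrt5)$ are both less than $1$. So $x=3\pm\sqrt5$, and
$\ho{\beta}=(1+\sqrt5)/\sqrt2$.
\end{enumerate}
Theorem~\ref{theorem:main} is now proved, and with it
Theorem~\ref{theorem:fusion}. \qed

\section{Galois groups of graphs} \label{section:graphs}
\setcounter{theorem}{0}

The proof of Theorem~\ref{theorem:graphs} in \cite{CMS} depends on Loxton's
theorem \cite{Loxton}. We follow instead the plan of Calegari--Guo
\cite{CG}, which is to bound the degree of a real cyclotomic integer having
few conjugates outside $[-2,2]$. Their bound rests on a classification of
the real cyclotomic integers of small normalized trace. Ours comes directly
from Lemma~\ref{lemma:cong}, in the manner of \cite{AD}.

\begin{proposition} \label{prop:degree}
Let $t$ be a real cyclotomic integer whose conjugates lie in $[-2,B]$, and
suppose that exactly $k\ge1$ of them exceed $2$. Then
$[\Q(t):\Q]\le16k\log_2B$.
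\end{proposition}

\begin{proof}
We may assume that $t$ is the largest of its conjugates. Let $N$ be least
such that $t\in\Q(\zeta_N)$, and put
\[
(\gamma,\delta)=(t^2-2,\ \sigma t)\ \text{ if $N$ is odd},\qquad
(\gamma,\delta)=(t,\ \tau_Nt)\ \text{ if $4\mid N$}.
\]
In both cases $\gamma\equiv\delta\pmod2$, $\gamma>2$ and
$\gamma>\delta\ge-2$. (In the second case $\gamma\neq\delta$ because $N$ is
least.) Let $U(z)=(z^2-2)^2-2$. Squaring the congruence twice shows that
\[
\epsilon=\frac{U(\gamma)-U(\delta)}{8}
\]
is an integer of the Galois field $\Q(t)$. The polynomial $U$ maps $[-2,2]$
to itself, fixes $2$, and is strictly increasing on $[2,\infty)$. Hence
$\epsilon>0$.

All but at most $2k$ embeddings of $\Q(t)$ send both $t$ and $\delta$ into
$[-2,2]$, and for these $|\epsilon|\le1/2$. For the others,
$|\epsilon|\le B^8/2$. Taking the norm gives
$1\le2^{-[\Q(t):\Q]}B^{16k}$.
\end{proof}

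\begin{proof}[Proof of Theorem~\ref{theorem:graphs}]
Let $\Gamma$ have $r$ vertices and maximal valence $\Delta$, and let
$n\ge r+8$. By Smith's theorem \cite{Smith}, a connected graph whose largest
eigenvalue is at most $2$ is an ordinary or extended Dynkin diagram of type
$A$, $D$ or $E$. Among these, only $A_n$ and $D_n$ arise by attaching a path
with at least eight vertices. So if $\lambda_n\le2$, then $\Gamma_n$ is
$A_n$ or $D_n$, and its eigenvalues have the stated form by Kronecker's
theorem.

Suppose that $\lambda_n>2$ and that $\Q(\lambda_n^2)$ is abelian. By the
Kronecker--Weber theorem, $t=\lambda_n^2-2>2$ is a cyclotomic integer. Its
conjugates have the form $\mu^2-2$ for eigenvalues $\mu$ of $\Gamma_n$, so
they lie in $[-2,(\Delta+2)^2]$. Deleting the $r$ vertices of $\Gamma$
leaves a path, whose eigenvalues lie in $[-2,2]$. By Cauchy interlacing
\cite[Theorem 9.1.1]{GR}, at most $2r$ eigenvalues of $\Gamma_n$ lie outside
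this interval. Proposition~\ref{prop:degree} now bounds the degree of $t$ in
terms of $r$ and $\Delta$. Hence $\lambda_n$ belongs to a computable finite
set of algebraic numbers which does not depend on $n$.

It remains to bound $n$ when $\lambda_n$ equals a given algebraic number
$\mu=\rho+\rho^{-1}$ with $\rho>1$. The characteristic polynomials of the
graphs $\Gamma_m$ satisfy $P_{m+1}(z)=zP_m(z)-P_{m-1}(z)$ for $m>r$. So
$P_m(\mu)=C\rho^m+C'\rho^{-m}$ for all $m\ge r$, with computable algebraic
numbers $C$ and $C'$. By the Perron--Frobenius theorem,
$\mu=\lambda_n>\lambda_r$, so $P_r(\mu)\ne0$, and $C$ and $C'$ are not both
zero. The equation $C\rho^{2n}+C'=0$ therefore has at most one solution $n$,
which can be computed.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD}
F.~Amoroso and R.~Dvornicich.
\newblock A lower bound for the height in abelian extensions.
\newblock {\em J. Number Theory}, 80:260--272, 2000.

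\bibitem{BDKLLLM}
J.~Bajpai, S.~Das, K.~S. Kedlaya, N.~H. Le, M.~Lee, A.~Leudi\`ere, and
J.~Mello.
\newblock The exceptional set in Cassels's theorem on small cyclotomic
integers, 2025.
\newblock arXiv:2510.20435.

\bibitem{BDKM}
J.~Bajpai, S.~Das, K.~S. Kedlaya, and J.~Mello.
\newblock On the classification of small cyclotomic integers, 2026.
\newblock arXiv:2609.05853.

\bibitem{CG}
F.~Calegari and Z.~Guo.
\newblock Abelian spiders, 2015.
\newblock arXiv:1502.00035.

\bibitem{CMS}
F.~Calegari, K.~Morrison, and N.~Snyder.
\newblock Cyclotomic integers, fusion categories, and subfactors. With an
appendix by V.~Ostrik.
\newblock {\em Comm. Math. Phys.}, 303:845--896, 2011.
\newblock arXiv:1004.0665.

\bibitem{Cassels}
J.~W.~S. Cassels.
\newblock On a conjecture of R.~M. Robinson about sums of roots of unity.
\newblock {\em J. Reine Angew. Math.}, 238:112--131, 1969.

\bibitem{Dob}
E.~Dobrowolski.
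\newblock On a question of Lehmer and the number of irreducible factors of a
polynomial.
\newblock {\em Acta Arith.}, 34:391--401, 1979.

\bibitem{ENO}
P.~Etingof, D.~Nikshych, and V.~Ostrik.
\newblock On fusion categories.
\newblock {\em Ann. of Math. (2)}, 162:581--642, 2005.

\bibitem{GR}
C.~Godsil and G.~Royle.
\newblock {\em Algebraic graph theory}.
\newblock Springer-Verlag, New York, 2001.

\bibitem{Kronecker}
L.~Kronecker.
\newblock Zwei S\"atze \"uber Gleichungen mit ganzzahligen Coefficienten.
\newblock {\em J. Reine Angew. Math.}, 53:173--175, 1857.

\bibitem{Loxton}
J.~H. Loxton.
\newblock On the maximum modulus of cyclotomic integers.
\newblock {\em Acta Arith.}, 22:69--85, 1972.

\bibitem{RW}
F.~Robinson and M.~Wurtz.
\newblock On the magnitudes of some small cyclotomic integers.
\newblock {\em Acta Arith.}, 160:317--332, 2013.

\bibitem{Smith}
J.~H. Smith.
\newblock Some properties of the spectrum of a graph.
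\newblock In {\em Combinatorial Structures and their Applications}, pages
403--406. Gordon and Breach, New York, 1970.

\end{thebibliography}

\end{document}
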